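\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Weak $K_1$ and the rational closure of the lamplighter group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the weak $K_1$-group of the lamplighter group does not inject into $K_1$ of the rational closure of its group algebra. Hence this group does not have the universal localization property of Linnell and L\"uck. The same happens for a finitely presented group. We also show that the rational closure of the lamplighter group algebra is not von Neumann regular, which solves two problems of Linnell.
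\end{abstract}

\maketitle

\section*{Introduction}

\renewcommand{\theequation}{\Alph{equation}}

Let $G$ be a group and $k$ a subfield of $\C$. There are two natural ways of inverting the square matrices over $kG$ which act injectively on $\ell^2(G)^n$. One can take their inverses over the algebra $\U(G)$ of affiliated operators. The entries of these inverses form the rational closure $\R(kG)$. One can also adjoin the inverses formally, obtaining the Cohn localization $kG_\Sigma$. The two rings are related by a surjection
$$\lambda_k\colon kG_\Sigma\To\R(kG).$$
Linnell and L\"uck \cite{LL} say that $G$ has property (UL) over $k$ if $\lambda_k$ is bijective, and they raise the question of which groups have this property.

Their motivation comes from $K$-theory. The universal $L^2$-torsion of Friedl and L\"uck \cite{FL} takes values in a quotient $\Wh^w(G)$ of the weak $K_1$-group $K_1^w(\Z G)$. This group is defined by generators and relations, and it is studied by means of a comparison homomorphism
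$$\gamma_G\colon K_1^w(\Z G)\To K_1(\R(\Q G)).$$
Let $\mathcal C$ be the smallest class which contains the free groups and is closed under directed unions and extensions with elementary amenable quotient. Linnell and L\"uck proved that torsion-free groups in $\mathcal C$ have (UL), and deduced that $\gamma_G$ is an isomorphism for them. To our knowledge, no group without (UL) was known.

Our first result provides one, which moreover belongs to $\mathcal C$.

\begin{thm}\label{A}
Let $L=\Z/2\wr\Z$ be the lamplighter group. The kernel of
$$\gamma_L\colon K_1^w(\Z L)\To K_1(\R(\Q L))$$
contains a free abelian group of infinite rank which injects into $\Wh^w(L)$. The group $L$ does not have \textup{(UL)} over any subfield of $\C$.
\end{thm}

The ring $\R(kG)$ itself is well behaved in many cases. Linnell \cite{L93} proved that $\R(\C G)$ is semisimple if $G\in\mathcal C$ has a bound on the orders of its finite subgroups. It is a skew field if $G$ is locally indicable \cite{JL} or torsion-free hyperbolic \cite{BMM}. If $G$ is amenable, then any element of $\R(kG)$ is a unit or a zero divisor \cite[Proposition 4.3]{L06}. Linnell asked whether $\R(kG)$ is always von Neumann regular, and he posed the case of the lamplighter group as a separate problem \cite[Problems 4.4 and 4.5]{L06}. Both answers are negative.

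\begin{thm}\label{B}
The ring $\R(kL)$ is not von Neumann regular for any subfield $k\subset\C$.
\end{thm}

The closest earlier work is that of Ara and Goodearl \cite{AG} and of Ara and Claramunt \cite{AC} on the $*$-regular closure of $kL$. They found rational power series, multiplied by the Hadamard product, among rational expressions in lamplighter operators. We use the simplest instance of this phenomenon, given by geometric series, together with the decomposition by return times which already appears in \cite{DS}. In order to prove Theorem \ref{A} we show that this product rule is not a formal identity, even after passing to $K_1$. We detect its failure with determinants of representations which satisfy only finitely many of the defining relations of $L$. Sheiham \cite{Sh} used the finite stages of an infinite presentation in a similar way, for a localization of a polynomial ring.

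That argument needs $L$ to be infinitely presented. A different one shows that the phenomenon does not.

\begin{thm}\label{Cc}
There is a finitely presented group $\Gamma$ such that the kernel of $\gamma_\Gamma$ contains an element of infinite order in $\Wh^w(\Gamma)$. The group $\Gamma$ does not have \textup{(UL)} over any subfield of $\C$.
\end{thm}

Our examples have finite subgroups of unbounded order, and we do not settle the torsion-free case. Remark \ref{last} relates that case to the center conjecture.

The reader is expected to know the basic theory of affiliated operators, of Cohn localization and of $K_1$ of rings, for which we refer to \cite{Lueck, Cohn, Sch}.

\renewcommand{\theequation}{\thesection.\arabic{equation}}

\section{The rational closure of a group algebra}

We begin by listing the properties of the $*$-algebra $\U(G)\supset\C G$ that will be used, see \cite[Chapters 8 and 10]{Lueck} and \cite[Section 4]{L06}. We write $\tr$ for the unnormalized trace on matrices over the von Neumann algebra $\mathcal N(G)$.
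\begin{enumerate}
\renewcommand{\labelenumi}{(U\arabic{enumi})}
\item $\U(G)$ is the classical ring of quotients of $\mathcal N(G)$. Any square matrix $x$ over $\U(G)$ has a \emph{relative inverse} $x^+$. It is the unique matrix such that $xx^+x=x$, $x^+xx^+=x^+$, and $xx^+$ and $x^+x$ are self-adjoint.
\item The rank $\rk x=\tr(xx^+)$ satisfies
$$\rk(x+y)\leq\rk x+\rk y,\qquad \rk(xy)\leq\min(\rk x,\rk y),\qquad\rk x^*=\rk x.$$
Only the zero matrix has rank $0$. An $n\times n$ matrix is invertible if and only if it has rank $n$. For a matrix over $\C G$ this means that it is injective on $\ell^2(G)^n$.
\item A subgroup $H\subset G$ induces, functorially, an inclusion $\U(H)\subset\U(G)$ which preserves $*$ and ranks. If $H$ is normal of finite index $M$, then a transversal is a basis of the right $\U(H)$-module $\U(G)$, and left multiplication gives a $*$-homomorphism $\U(G)\to M_M(\U(H))$.
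\item If $G$ is countable abelian, then $\U(G)$ is the algebra of measurable functions on the dual group, up to null sets. The rank of a matrix is the integral of its pointwise rank.
\end{enumerate}

\begin{defn}
Let $\Sigma=\Sigma(kG)$ be the set of square matrices over $kG$ which are invertible over $\U(G)$. A ring homomorphism with source $kG$ is \emph{$\Sigma$-inverting} if it sends these matrices to invertible ones. The \emph{Cohn localization} $kG\to kG_\Sigma$ is the initial $\Sigma$-inverting homomorphism. The \emph{rational closure} $\R(kG)$ is the image of the induced homomorphism $\lambda_k\colon kG_\Sigma\to\U(G)$. The group $G$ has \emph{property \textup{(UL)} over $k$} if $\lambda_k$ is injective.
\end{defn}

\begin{rem}\label{form}
Any element of $kG_\Sigma$, and hence of $\R(kG)$, can be written as $uA^{-1}v$, where $A\in\Sigma$, $u$ is a row and $v$ is a column over $kG$. Indeed, such elements include the generators, and they form a subring since
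\begin{align*}
uA^{-1}v+u'A'^{-1}v'&=\begin{pmatrix}u&u'\end{pmatrix}\begin{pmatrix}A&0\\0&A'\end{pmatrix}^{-1}\begin{pmatrix}v\\v'\end{pmatrix},\\
uA^{-1}v\cdot u'A'^{-1}v'&=\begin{pmatrix}u&0\end{pmatrix}\begin{pmatrix}A&-vu'\\0&A'\end{pmatrix}^{-1}\begin{pmatrix}0\\v'\end{pmatrix}.
\end{align*}
For $k=\Q$ we can rescale $u$, $A$ and $v$ so that their entries lie in $\Z G$.
\end{rem}

Recall that a ring is \emph{von Neumann regular} if for any element $y$ there is an element $x$ with $yxy=y$. All modules over such a ring are flat.

\section{On weak $K_1$}

\begin{defn}[\cite{FL,LL}]
The \emph{weak $K_1$-group} $K_1^w(\Z G)$ is the abelian group generated by symbols $[A]$, where $A\in\Sigma(\Q G)$ has entries in $\Z G$, subject to the relations
$$[AB]=[A]+[B],\qquad\left[\begin{pmatrix}A&*\\0&B\end{pmatrix}\right]=[A]+[B].$$
The \emph{weak Whitehead group} $\Wh^w(G)$ is its quotient by the classes $[\pm g]$, $g\in G$.
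\end{defn}

These relations hold in $K_1$ of any ring. Hence a $\Sigma$-inverting homomorphism $\theta\colon kG\to T$ induces a homomorphism
$$\theta_*\colon K_1^w(\Z G)\To K_1(T),\qquad [A]\mapsto[\theta(A)].$$
The comparison homomorphism $\gamma_G$ is the one induced by $\Q G\subset\R(\Q G)$.

\begin{lem}\label{detect}
Let $\theta\colon kG\to T$ be $\Sigma$-inverting. If $\theta_*$ does not vanish on the kernel of $\gamma_G$, then $G$ does not have \textup{(UL)} over any subfield of $k$.
\end{lem}

\begin{proof}
If $G$ has (UL) over $k'\subset k$, then the restriction of $\theta$ to $k'G$ extends to $\R(k'G)$. This ring contains $\R(\Q G)$, so $\theta_*$ factors through $\gamma_G$.
\end{proof}

\begin{rem}\label{std}
We will use two standard facts about matrices.
\begin{enumerate}
\item Let $p$ and $q$ be matrices over a ring such that $pq$ and $qp$ are defined. Then $1+pq$ is invertible if and only if $1+qp$ is, and in that case they have the same class in $K_1$. Over a field they always have the same determinant.
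\item Let $X$ be a block matrix over a field, with blocks indexed by $\Z/N$. Suppose that its only non-zero blocks are square matrices $X_j$ in positions $(j,j-1)$. Taking successive Schur complements gives
$$\det(1-X)=\det(1-X_{N-1}\cdots X_1X_0).$$
\end{enumerate}
\end{rem}

\section{Periodic modules over the lamplighter group}

The lamplighter group has the presentation
$$L=\langle a,t\mid a^2=1,\ aa_i=a_ia\text{ for }i\geq1\rangle,\qquad a_i=t^iat^{-i}.$$
The elements $a_i$, $i\in\Z$, generate an abelian normal subgroup $B$, and $L=B\rtimes\langle t\rangle$. We put
$$e_i=\frac{1+a_i}{2},\qquad f_i=\frac{1-a_i}{2},\qquad e=e_0,\qquad f=f_0.$$
These are commuting projections, $te_i=e_{i+1}t$, and a product of $n$ of them with distinct indices has trace $2^{-n}$.

\begin{defn}
Let $w=(w_0,\dots,w_{N-1})$ be a word in $\{0,1\}$ of length $N\geq1$, extended to an $N$-periodic sequence indexed by $\Z$. The \emph{periodic module} $V_w$ is the complex vector space with basis $\delta_j$, $j\in\Z$, and action
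$$t\delta_j=\delta_{j+1},\qquad a_i\delta_j=(-1)^{w_{j-i}}\delta_j.$$
The operator $z\delta_j=\delta_{j+N}$ commutes with $L$, and $V_w$ is a free $\C[z^{\pm1}]$-module with basis $\delta_0,\dots,\delta_{N-1}$. We thus obtain a representation
$$\rho_w\colon\C L\To M_N(\C(z)).$$
\end{defn}

Notice that $f_i\delta_j=w_{j-i}\delta_j$.

\begin{lem}\label{lift}
Let $A$ and $A'$ be matrices over $\C L$ with $n$ columns. If some $\xi\in V_w^n$ satisfies $A\xi=0$ and $A'\xi\neq0$, then some $\tilde\xi\in(\C L)^n$ satisfies $A\tilde\xi=0$ and $A'\tilde\xi\neq0$.
\end{lem}

\begin{proof}
Let $\psi\colon\C B\to\C$ be the character by which $\C B$ acts on $\delta_0$, and let
$$\pi_J=\prod_{|i|\leq J}\frac{1+\psi(a_i)a_i}{2}.$$
Then $\pi_J\delta_0=\delta_0$, and $a_i\pi_J=\psi(a_i)\pi_J$ for $|i|\leq J$. Any $x\in\C L$ is a finite sum $x=\sum_jt^jx_j$ with $x_j\in\C B$. For large $J$ we have
$$x\delta_0=\sum_j\psi(x_j)\delta_j,\qquad x\pi_J=\sum_j\psi(x_j)t^j\pi_J.$$
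Therefore $x\delta_0=0$ implies that $x\pi_J=0$ for large $J$.

Since $\delta_0$ generates $V_w$, we can write $\xi=\eta\delta_0$ with $\eta\in(\C L)^n$. Put $\tilde\xi=\eta\pi_J$. The entries of $A\eta$ kill $\delta_0$, so $A\tilde\xi=0$ for large $J$. Moreover $A'\tilde\xi\delta_0=A'\xi\neq0$.
\end{proof}

\begin{prop}\label{ext}
The representation $\rho_w$ is $\Sigma$-inverting, and it extends to a ring homomorphism
$$\rho_w\colon\R(\C L)\To M_N(\C(z)).$$
\end{prop}

\begin{proof}
Let $A\in\Sigma(\C L)$ have size $n$. If $\rho_w(A)$ is singular, then clearing denominators gives a non-zero $\xi\in V_w^n$ with $A\xi=0$. By Lemma \ref{lift}, with $A'=1$, the matrix $A$ kills a non-zero column over $\C L$. This is impossible since $A$ is invertible over $\U(L)$. Hence $\rho_w$ extends to $\C L_\Sigma$.

It remains to show that $\rho_w(x)\neq0$ implies $\lambda_\C(x)\neq0$, for any $x=uA^{-1}v$ in $\C L_\Sigma$. Choose $\eta\in V_w$ with $\rho_w(x)\eta\neq0$. After multiplying $\eta$ by a non-zero polynomial in $z$, we may assume that $\xi=\rho_w(A)^{-1}\rho_w(v)\eta$ lies in $V_w^n$. Then
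$$A\xi-v\eta=0,\qquad u\xi\neq0.$$
Lemma \ref{lift} gives $\tilde\xi$ and $\tilde\eta$ over $\C L$ satisfying the same two conditions. Therefore $\lambda_\C(x)\tilde\eta=u\tilde\xi\neq0$.
\end{proof}

\section{First return operators}

For $n\geq1$ we consider the projection
$$q_n=f_0\,e_{-1}\cdots e_{-(n-1)}\,f_{-n}.$$
In a periodic module, $q_n$ fixes $\delta_j$ if $w_j=1$ and the next $1$ occurs at $j+n$. It kills $\delta_j$ otherwise. The projections $e,q_1,q_2,\dots$ are pairwise orthogonal.

\begin{lem}\label{dense}
If $x\in\U(L)$ satisfies $xe=0$ and $xq_n=0$ for all $n\geq1$, then $x=0$.
\end{lem}

\begin{proof}
We have $x=x(1-e-q_1-\cdots-q_n)=xf_0e_{-1}\cdots e_{-n}$, so $\rk x\leq2^{-n-1}$ for all $n$.
\end{proof}

For a positive rational number $\mu$ we define elements of $\Q L$,
$$\alpha_\mu=\mu t-e,\qquad\beta_\mu=1-\mu et.$$
They belong to $\Sigma$. Indeed,
\begin{equation}\label{power}
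(et)^n=t^ne_{-1}\cdots e_{-n}
\end{equation}
has rank $2^{-n}$, and $\beta_\mu\sum_{j<n}(\mu et)^j=1-(\mu et)^n$. Hence $\rk\beta_\mu\geq1-2^{-n}$ for all $n$. Moreover $\alpha_\mu=\mu t\,(\beta_{1/\mu})^*$.

\begin{defn}
The \emph{first return operator} of weight $\mu$ is
$$U_\mu=\mu ft\beta_\mu^{-1}f-e\in\R(\Q L).$$
\end{defn}

\begin{lem}\label{return}
The element $U_\mu$ is a unit of $\R(\Q L)$, its class in $K_1(\R(\Q L))$ is $[\alpha_\mu]-[\beta_\mu]$, and
$$U_\mu e=-e,\qquad U_\mu q_n=\mu^nt^nq_n,\quad n\geq1.$$
\end{lem}

\begin{proof}
Put $p=\mu ft\beta_\mu^{-1}e$. Since $\alpha_\mu=\mu ft-e\beta_\mu$ and $pU_\mu=-p$, we have
$$\alpha_\mu\beta_\mu^{-1}=\mu ft\beta_\mu^{-1}-e=U_\mu+p=(1-p)U_\mu.$$
Here $1-p=1-pe$ and $1-ep=1$. By Remark \ref{std} (1), $1-p$ is a unit with trivial class in $K_1$. This proves the first two claims.

The equation $U_\mu e=-e$ is clear. By \eqref{power}, $(et)^jq_n=t^jq_n$ for $j<n$ and $(et)^nq_n=0$. Therefore $\beta_\mu^{-1}q_n=\sum_{j<n}\mu^jt^jq_n$, and
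$$U_\mu q_n=\sum_{j=1}^{n}\mu^jft^jq_n=\sum_{j=1}^n\mu^jt^jf_{-j}q_n=\mu^nt^nq_n.\qedhere$$
\end{proof}

We now put $D_\mu=U_1^{-1}U_\mu$. By Lemma \ref{return},
\begin{equation}\label{diag}
D_\mu e=e,\qquad D_\mu q_n=\mu^nq_n,\quad n\geq1.
\end{equation}
These equations determine $D_\mu$ by Lemma \ref{dense}. Consequently
\begin{equation}\label{hadamard}
D_\mu D_\nu=D_{\mu\nu}.
\end{equation}
This is the Hadamard product rule for geometric series, compare \cite{AG,AC}.

\section{Proof of Theorem \ref{A}}

If $\mu$ is a positive integer, then $2\alpha_\mu$ and $2\beta_\mu$ lie in $\Z L$, and we can define
$$\kappa_\mu=[2\alpha_\mu]-[2\beta_\mu]-[2\alpha_1]+[2\beta_1]\in K_1^w(\Z L).$$
We will deduce Theorem \ref{A} from a more precise statement.

\begin{thm}\label{kappa}
The classes $\kappa_\mu$, $\mu\geq2$, are linearly independent in $\Wh^w(L)$. However
$$\gamma_L(\kappa_{\mu\nu})=\gamma_L(\kappa_\mu)+\gamma_L(\kappa_\nu).$$
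\end{thm}

The independence is detected by the following representations. Let $\mathcal O\subset\C(z,s)$ be the localization of $\C[z,s]$ at the prime ideal $(s)$. It is a local ring with residue field $\C(z)$. The matrix
$$Z=\begin{pmatrix}z&s\\s&z\end{pmatrix}$$
is invertible over $\mathcal O$. For $N\geq1$ we let the free product $\tilde L=\langle a,t\mid a^2=1\rangle$ act on $W_0\oplus\cdots\oplus W_{N-1}$, where $W_j=\mathcal O^2$, as follows.
\begin{itemize}
\item $t$ maps $W_j$ to $W_{j+1}$ by the identity for $j<N-1$, and $W_{N-1}$ to $W_0$ by $Z$.
\item $a$ acts by $\diag(-1,1)$ on $W_0$ and by the identity on the other summands.
\end{itemize}
This defines $\theta_N\colon\C\tilde L\to M_{2N}(\mathcal O)$. We consider the ring of sequences up to eventual equality,
$$T=\prod_{N\geq1}M_{2N}(\mathcal O)\Big/\bigoplus_{N\geq1}M_{2N}(\mathcal O).$$

\begin{lem}\label{theta}
The representations $\theta_N$ induce a $\Sigma$-inverting homomorphism $\theta\colon\C L\to T$.
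\end{lem}

\begin{proof}
For $1\leq i<N$, the element $t^iat^{-i}$ preserves each summand and is the identity on all of them but $W_i$. Hence it commutes with $a$. Each defining relation of $L$ therefore holds under $\theta_N$ for large $N$, and $\theta$ is well defined.

Modulo $s$ the matrix $Z$ becomes the scalar $z$. Thus $\theta_N$ reduces to $\rho_w\oplus\rho_{w'}$, composed with $\C\tilde L\to\C L$, where $w=(1,0,\dots,0)$ and $w'=(0,\dots,0)$ have length $N$. Let $A\in\Sigma(\C L)$ and let $\tilde A$ be a lift to $\C\tilde L$. By Proposition \ref{ext}, $\theta_N(\tilde A)$ is invertible modulo $s$. Since $\mathcal O$ is local, $\theta_N(\tilde A)$ is invertible for all $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kappa}]
Lemma \ref{return} shows that $\gamma_L(\kappa_\mu)=[D_\mu]$, so the second claim follows from \eqref{hadamard}.

For the first one, we regard $\alpha_\mu$ and $\beta_\mu$ as elements of $\C\tilde L$ given by the same formulas. The element $e$ acts by $E=\diag(0,1)$ on $W_0$ and by the identity on the other summands. Remark \ref{std} (2), applied to $et$ and to the transpose of $t^{-1}e$, gives
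\begin{align*}
\det\theta_N(t)&=z^2-s^2,\\
\det\theta_N(\beta_\mu)&=\det(1-\mu^NEZ)=1-\mu^Nz,\\
\det\theta_N(\alpha_\mu)&=\det\theta_N(\mu t)\,\det(1-\mu^{-N}Z^{-1}E)
=\mu^N\bigl(\mu^N(z^2-s^2)-z\bigr).
\end{align*}

Fix an integer $\nu\geq2$. An invertible matrix over $T$ is represented by a sequence of matrices over $\mathcal O$ which are eventually invertible. We send it to the sequence whose $N^{\text{th}}$ term is the order of vanishing of the $N^{\text{th}}$ determinant along the line $z=\nu^{-N}$ of the $(z,s)$-plane. This defines a homomorphism
$$\partial_\nu\colon K_1(T)\To\prod_{N\geq1}\Z\Big/\bigoplus_{N\geq1}\Z.$$
The determinants of $2$, $-1$, $a$, $t$ and $\alpha_\mu$ do not vanish identically on these lines. The determinant of $\beta_\mu$ does so if and only if $\mu=\nu$, and then to order one. Hence $\partial_\nu\theta_*$ factors through $\Wh^w(L)$, and
$$\partial_\nu\theta_*(\kappa_\mu)=\begin{cases}-(1,1,1,\dots),&\mu=\nu,\\0,&\mu\neq\nu.\end{cases}$$
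The class of $(1,1,1,\dots)$ has infinite order, so the $\kappa_\mu$ are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Theorem \ref{kappa}, the classes $\kappa_{p^2}-2\kappa_p$, $p$ prime, lie in the kernel of $\gamma_L$ and are linearly independent in $\Wh^w(L)$. The previous proof shows that $\theta_*$ does not vanish on them, so Lemma \ref{detect} applies with $k=\C$.
\end{proof}

\begin{rem}
For $p=2$ we obtain two elements of $\Z L$,
$$16\,\alpha_1\alpha_4\beta_2^2\qquad\text{and}\qquad16\,\alpha_2^2\beta_1\beta_4,$$
which have the same class in $K_1(\R(\Q L))$ and different classes in $\Wh^w(L)$.
\end{rem}

\section{Proof of Theorem \ref{B}}

Since $\R(\Q L)\subset\R(kL)\subset\R(\C L)$, Theorem \ref{B} follows from the next result.

\begin{thm}\label{Y}
Let $Y=U_1^{-1}U_2-U_2U_1^{-1}\in\R(\Q L)$. There is no $x\in\R(\C L)$ with $YxY=Y$.
\end{thm}

For $m,n\geq1$, let $w(m,n)$ be the word of length $m+n$ with $w_0=w_m=1$ and all other letters $0$. Given a square matrix $A$ over $\C L$ we write
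$$d_A(m,n)=\det\rho_{w(m,n)}(A)\in\C(z).$$
A function $d(m,n)$ with values in $\C(z)$ will be called \emph{recurrent} if there are $n_0\geq1$ and a monic polynomial $\sum_ip_iX^i\in\C[X]$ such that
$$\sum_ip_i\,d(m,n+i)=0\qquad\text{for all }m\geq1\text{ and }n\geq n_0.$$
Recurrent functions are closed under sums, under multiplication by any function of $m$ alone, and under multiplication by $c^n$ for $c\in\C^\times$.

The main step is a transfer matrix computation.

\begin{lem}\label{rec}
The function $d_A$ is recurrent for any square matrix $A$ over $\C L$.
\end{lem}

\begin{proof}
Write $A=\sum_jA_jt^j$ with $A_j$ over $\C B$. Since $\det\rho_{w(m,n)}(t)=(-1)^{m+n-1}z$, we may multiply $A$ by a power of $t$ and assume that $0\leq j\leq K$. If $K\geq2$ and $A=A'+A_Kt^K$, then
$$\begin{pmatrix}A'&A_Kt^{K-1}\\-t&1\end{pmatrix}$$
has smaller degree and the same determinant as $A$ in every representation. We may therefore assume that $A=A_0+A_1t$. Let $h$ be its size, and choose $l\geq0$ such that $A_0$ and $A_1$ only involve the $a_i$ with $|i|\leq l$.

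Let $w$ be a word of length $N$. The matrices $A_0$ and $A_1$ act on $\C^h\delta_j$ by complex matrices $F_j$ and $G_j$, which depend only on $w_{j-l},\dots,w_{j+l}$. Then $\rho_w(A)$ is the sum of the block diagonal matrix with blocks $F_j$ and a cyclic block matrix with blocks $zG_0,G_1,\dots,G_{N-1}$. If all the $F_j$ are invertible, Remark \ref{std} (2) gives
\begin{align}
\det\rho_w(A)&=\prod_j\det F_j\cdot\det\bigl(1-z(-F_{N-1}^{-1}G_{N-1})\cdots(-F_0^{-1}G_0)\bigr)\notag\\
&=\sum_{r=0}^h(-z)^r\tr\bigl(\Lambda_r(F_{N-1},G_{N-1})\cdots\Lambda_r(F_0,G_0)\bigr),\label{transfer}
\end{align}
where $\Lambda_r(F,G)=\det F\cdot\bigwedge^r(-F^{-1}G)$. The entries of $\Lambda_r(F,G)$ are, up to sign, maximal minors of $(F\mid G)=F\cdot(1\mid F^{-1}G)$. Hence $\Lambda_r$ is a polynomial function, and \eqref{transfer} holds for arbitrary $F_j$ and $G_j$.

Now take $w=w(m,n)$ with $n\geq2l+1$. For the $n-2l-1$ indices $m+l<j<m+n-l$, the letters $w_{j-l},\dots,w_{j+l}$ are all $0$. The corresponding factors in \eqref{transfer} are thus equal to a matrix $C_r$ which depends neither on $m$ nor on $n$. The first $m+l+1$ pairs $(F_j,G_j)$ and the last $l$ pairs do not depend on $n$. Therefore
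$$d_A(m,n)=\sum_{r=0}^h(-z)^r\tr\bigl(X_r(m)\,C_r^{\,n-2l-1}\bigr)$$
for certain matrices $X_r(m)$. By the Cayley--Hamilton theorem, the product of the characteristic polynomials of the $C_r$ gives the required recurrence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Y}]
Suppose that $YxY=Y$ with $x=uA^{-1}v$ as in Remark \ref{form}. We apply the extension $\rho$ of $\rho_{w(m,n)}$ to $\R(\C L)$ given by Proposition \ref{ext}. We have $q_m\delta_0=\delta_0$, $q_n\delta_m=\delta_m$, and $e\delta_j=\delta_j$ for the remaining basis vectors. By Lemma \ref{return},
$$U_\mu\delta_0=\mu^m\delta_m,\qquad U_\mu\delta_m=\mu^nz\delta_0,\qquad U_\mu\delta_j=-\delta_j\quad(j\neq0,m).$$
Hence, with $\varepsilon=2^m-2^n$,
$$Y\delta_0=\varepsilon\delta_0,\qquad Y\delta_m=-\varepsilon\delta_m,\qquad Y\delta_j=0\quad(j\neq0,m).$$

The matrix $\rho(f)$ is the projection onto the span of $\delta_0$ and $\delta_m$. If $m\neq n$, the equation $YxY=Y$ forces $\rho(fxf)$ to be $\diag(\varepsilon^{-1},-\varepsilon^{-1})$ on that span. By Remark \ref{std} (1),
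$$d_{A+vfu}(m,n)=d_A(m,n)\,\det\rho(1+fxf)=d_A(m,n)\,(1-\varepsilon^{-2}).$$
Therefore the function
$$d(m,n)=\varepsilon^2\,d_{A+vfu}(m,n)-(\varepsilon^2-1)\,d_A(m,n)$$
vanishes whenever $m\neq n$.

By Lemma \ref{rec}, $d$ is recurrent. Let $r$ be the degree of a recurrence valid from $n_0$ on, and take $m=n_0+r$. Then $d(m,n)=0$ for $n_0\leq n<m$, so the recurrence gives $d(m,m)=0$. But $d(m,m)=d_A(m,m)$, which is non-zero by Proposition \ref{ext}. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{Cc}}

We first give a criterion which applies to arbitrary groups. Its proof tests a localization against square-zero extensions, a technique which goes back to \cite{BD} and \cite{Sch}.

\begin{thm}\label{crit}
Let $H\subset P$ be groups and let $x\in\R(\Q P)\cap\U(H)$. Suppose that there is a von Neumann regular ring $S$ with $kH\subset S\subset\U(H)$ and $x\notin S$. Put
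$$\Gamma=\langle P,c,g\mid ch=hc\text{ for }h\in H\rangle.$$
Then the kernel of $\gamma_\Gamma$ contains an element of infinite order in $\Wh^w(\Gamma)$, and $\Gamma$ does not have \textup{(UL)} over any subfield of $k$.
\end{thm}

\begin{proof}
The group $P$ is a retract of $\Gamma$, hence a subgroup. We write $\U=\U(\Gamma)$. The element $c$ commutes with $\mathcal N(H)$, and so with $\U(H)$ by (U1). Let $\tilde x\in\Q\Gamma_\Sigma$ be the image of a preimage of $x$ in $\Q P_\Sigma$. Then
$$\xi=(c^{-1}\tilde xc-\tilde x)g$$
lies in the kernel of $\lambda_\Q$. Write $\xi=uA^{-1}v$ with $u$, $A$ and $v$ over $\Z\Gamma$. By Remark \ref{std} (1), $A+vu=A(1+A^{-1}vu)$ is invertible over $\R(\Q\Gamma)$, and
$$\kappa=[A+vu]-[A]$$
lies in the kernel of $\gamma_\Gamma$. For the same reason $\theta_*(\kappa)=[1+\theta(\xi)]$ for any $\Sigma$-inverting homomorphism $\theta$.

We form two successive split square-zero extensions of $k$-algebras,
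$$R=\U\oplus(\U\otimes_k\U),\qquad T=R\oplus I,\quad I=R\otimes_SR.$$
Let $n=1\otimes1\in\U\otimes_k\U$ and $m=1\otimes1\in I$. Since $m$ commutes with $H\subset S$, there is a homomorphism $\theta\colon k\Gamma\to T$ which restricts to the inclusion $kP\subset\U\subset T$ and satisfies
$$\theta(c)=c(1+m),\qquad\theta(g)=g+n.$$
Modulo a nilpotent ideal, $\theta$ is the inclusion $k\Gamma\subset\U$. Hence it is $\Sigma$-inverting. We have $\theta(\tilde x)=x$, and therefore
$$\theta(\xi)=\bigl((1-m)x(1+m)-x\bigr)(g+n)=x\otimes(g+n)-1\otimes x(g+n)\in I.$$

Let $\varpi\colon R\to\U\otimes_S\U$ be the additive map which kills the summand $\U$ and sends $y\otimes y'$ to $y'\otimes y$. It satisfies $\varpi(sr)=\varpi(rs)$ for $s\in S$ and $r\in R$. Hence
$$\pi\colon I\To\U\otimes_S\U,\qquad\pi(r\otimes r')=\varpi(r'r),$$
is well defined, and $\pi(ri)=\pi(ir)$ for $r\in R$ and $i\in I$. It follows that there is a homomorphism
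$$\tau\colon K_1(T)\To\U\otimes_S\U,\qquad\tau[X_0+X_1]=\sum_j\pi\bigl((X_0^{-1}X_1)_{jj}\bigr),$$
where $X_0$ has entries in $R$ and $X_1$ has entries in $I$.

The composite $\tau\theta_*$ vanishes on $[-1]$, on $[g]$ and on the classes of the elements of $P$. It sends $[c]$ to $\pi(m)=0$. Thus it factors through $\Wh^w(\Gamma)$. Moreover
$$\tau\theta_*(\kappa)=\varpi\bigl((g+n)x-x(g+n)\bigr)=x\otimes1-1\otimes x.$$
The image of this element in $(\U/S)\otimes_S\U$ is $\bar x\otimes1$, where $\bar x\neq0$ is the class of $x$. The right $S$-module $\U/S$ is flat, so $\U/S\to(\U/S)\otimes_S\U$ is injective. Hence $\tau\theta_*(\kappa)$ is a non-zero element of a rational vector space. We conclude by Lemma \ref{detect}.
\end{proof}

We will apply this criterion to $x=D_2$ and a second lamplighter group $H$, whose lamps are arranged differently. We denote its generators by $b$ and $\sigma$. The elements $b_i=\sigma^ib\sigma^{-i}$ generate the base group $B'\subset H$.

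For $M\geq1$, let $H_M=B'\rtimes\langle\sigma^M\rangle$. By (U3), the transversal $1,\sigma,\dots,\sigma^{M-1}$ gives a $*$-homomorphism
$$j_M\colon\U(H)\To M_M(\U(H_M)).$$
If $y\in\U(B')$, then $j_M(y)$ is diagonal with entries $\sigma^{-i}y\sigma^i$, $0\leq i<M$. Let $\mathcal A_M$ be the finite-dimensional $C^*$-algebra of $M\times M$ matrices over $\C[\langle b_{1-M},\dots,b_0\rangle]$. We define
$$\epsilon_M(y)=\inf_{X\in\mathcal A_M}\rk\bigl(j_M(y)-X\bigr),\qquad S=\Bigl\{y\in\U(H)\;\Big|\;\sup_M\epsilon_M(y)<\infty\Bigr\}.$$

\begin{lem}\label{S}
The set $S$ is a von Neumann regular ring containing $\C H$.
\end{lem}

\begin{proof}
By (U2), both $\epsilon_M(y+y')$ and $\epsilon_M(yy')$ are at most $\epsilon_M(y)+\epsilon_M(y')$. Hence $S$ is a subalgebra. We have $j_M(b)\in\mathcal A_M$, and $j_M(\sigma^{\pm1})$ differs from a permutation matrix in just one entry. Thus $\C H\subset S$.

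Relative inverses satisfy Wedin's identity \cite{Wedin}, which is checked by expanding the right hand side,
$$y^+-X^+=-y^+(y-X)X^++y^+y^{+*}(y-X)^*(1-XX^+)+(1-y^+y)(y-X)^*X^{+*}X^+.$$
It implies that $\rk(y^+-X^+)\leq3\rk(y-X)$. Since $j_M$ preserves relative inverses and $\mathcal A_M$ is closed under them, we get $\epsilon_M(y^+)\leq3\epsilon_M(y)$. Therefore $S$ is closed under relative inverses.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cc}]
We amalgamate $L$ and $H$ along the subgroup $B_-\subset L$ generated by the $a_{-j}$, $j\geq0$, by means of the relations
$$a_{-j}=b_{8^j},\qquad j\geq0.$$
The amalgam is finitely generated and has a recursively enumerable set of defining relations. By Higman's embedding theorem \cite{Hig}, it is a subgroup of a finitely presented group $P$. The group $\Gamma$ of Theorem \ref{crit} is then finitely presented, since $H$ is finitely generated. In view of Lemma \ref{S}, it is enough to prove that $D_2\in\R(\Q L)\subset\R(\Q P)$ lies in $\U(H)$ but not in $S$.

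By (U4), there is an element of $\U(B_-)$ which takes the value $1$ on $e$ and the value $2^n$ on $q_n$. It equals $D_2$ by \eqref{diag} and Lemma \ref{dense}. In particular $D_2\in\U(B')\subset\U(H)$.

We identify the dual group of $B'$ with $\{0,1\}^\Z$, so that $b_i$ is the function $(-1)^{\omega_i}$ of $\omega\in\{0,1\}^\Z$. For $j\geq1$, the function $\sigma^{-i}D_2\sigma^i$ takes the value $2^j$ exactly on the set
$$\omega_{1-i}=1,\qquad\omega_{8-i}=\cdots=\omega_{8^{j-1}-i}=0,\qquad\omega_{8^j-i}=1,$$
where the middle conditions concern the indices $8^l-i$ with $0<l<j$. This set has measure $2^{-j-1}$.

Take $M=4^j$. Let $\phi$ be the automorphism of $\U(B')$ induced by changing all the coordinates $\omega_r$ with $8^j-M<r\leq8^j$. It preserves ranks. Since $8^j-M\geq8^{j-1}$, it fixes $\mathcal A_M$. For the same reason, if $0\leq i<M$ then $\phi$ changes the last condition in the previous display and none of the others. Hence $\sigma^{-i}D_2\sigma^i$ and its image under $\phi$ differ on a set of measure at least $2^{-j-1}$. For any $X\in\mathcal A_M$ we obtain
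$$2^{j-1}=M2^{-j-1}\leq\rk\bigl(\phi j_M(D_2)-j_M(D_2)\bigr)\leq2\rk\bigl(j_M(D_2)-X\bigr).$$
Thus $\epsilon_{4^j}(D_2)\geq2^{j-2}$ for all $j\geq1$, and $D_2\notin S$.
\end{proof}

\begin{rem}\label{last}
We do not know whether $\gamma_G$ is injective for every torsion-free group $G$. The operators $D_\mu$ are built from the idempotents $e_i$, which have no counterpart in that setting. Theorem \ref{crit}, however, makes no assumption on torsion. Take $H=1$ and $k=S=\Q$, so that $\U(H)=\C$ and $\Gamma=P*F_2$, where $F_2$ is free of rank two. We find that the injectivity of $\gamma_{P*F_2}$ implies
$$\R(\Q P)\cap\C=\Q.$$
This equality is a case of the center conjecture, which Jaikin-Zapirain proved for sofic groups \cite{JZ}. Hence an extension of the theorem of Linnell and L\"uck to all torsion-free groups would also establish this case of the center conjecture for all of them.
\end{rem}

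\end{document}
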